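\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\tPsi}{\widetilde{\Psi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Long chords and the Ma\~n\'e critical value]{Long chords and the Ma\~n\'e critical value of the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Paternain and Sorrentino: over a closed manifold of dimension at least three, the energy level of a Tonelli Hamiltonian at the Ma\~n\'e critical value $c_u$ of the universal cover is not of virtual contact type. The obstruction is a single orbit segment, found by minimizing the action of based loops with a penalty on their duration. Neither measures nor periodic orbits are needed. Orbit segments also give a short proof of their second theorem, on the symplectic invariance of $c_u$, of the finiteness of the Peierls barrier and of the Aubry set.
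\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected $n$-manifold and let $H:T^*M\to\R$ be a \emph{Tonelli Hamiltonian}, that is, a $C^2$ function which on each fibre is superlinear and has positive definite Hessian. We write $L$ for the dual Lagrangian, $X$ for the Hamiltonian vector field and $\lambda=p\,dx$ for the Liouville form.

The theory of Mather \cite{Mat91,Mat93}, Ma\~n\'e \cite{Mane} and Fathi \cite{Fathi} describes the orbits of $X$ that minimize the action, and it singles out certain values of the energy. The symplectic topology of the energy levels changes at these values \cite{CFP,Contreras,CMP}. Paternain and Sorrentino \cite{PS} proved two theorems about the value attached to the universal cover $\tM$. The purpose of this note is to give simpler proofs of both.

\subsection{The critical value of the universal cover}\label{secdef}

We fix Riemannian metrics on $M$ and $T^*M$, and normally denote an object and its lift to the universal cover by the same letter. A \emph{curve} is an absolutely continuous map $\gamma:[0,T]\to\tM$, of any \emph{duration} $T>0$, and it is a \emph{loop} if $\gamma(0)=\gamma(T)$. Set
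\[
A_k(\gamma):=\int_0^T\big(L(\gamma,\dot\gamma)+k\big)\,dt,\qquad
c_u(H):=\inf\{k\in\R:\ A_k\ge0\text{ on all loops}\}.
\]
We abbreviate the \emph{Ma\~n\'e critical value} $c_u(H)$ to $c$. Thus
\begin{equation}\label{crit}
A_c\ge 0\text{ on all loops, and for each $k<c$ some loop has }A_k<0 .
\end{equation}
For $x,y\in\tM$ let
\[
h_k(x,y):=\liminf_{T\to+\infty}\ \inf\{A_k(\gamma):\ \gamma\text{ goes from $x$ to $y$ in time }T\}.
\]
The \emph{Peierls barrier} is $h_{\tH}:=h_c$, and the \emph{projected Aubry set} is $\cA_{\tH}:=\{x:\ h_c(x,x)=0\}$. A \emph{critical subsolution} is a function $u:\tM\to\R$ such that
\begin{equation}\label{dom}
u(\gamma(T))-u(\gamma(0))\le A_c(\gamma)\qquad\text{for every curve }\gamma .
\end{equation}
These functions are Lipschitz, and they are exactly the viscosity subsolutions of $H(x,d_xu)=c$ on $\tM$ \cite[Proposition 5.1]{FM}. As in \cite{PS}, the \emph{Aubry set} is
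\[
\cA^*_{\tH}:=\{(x,p)\in T^*\tM:\ d_xu\text{ exists and equals $p$ for all critical subsolutions }u\}.
\]

\subsection{Main results}

A regular energy level $\Sigma\subset T^*M$ is of \emph{virtual contact type} if its universal cover $\tS$ carries a $1$-form $\alpha$ with
\begin{equation}\label{vc}
d\alpha=d\lambda|_{\tS},\qquad \sup|\alpha|<+\infty,\qquad \inf|\alpha(X)|>0 .
\end{equation}
The absolute value allows either orientation of the characteristics. As in \cite{PS}, singular levels are not regarded as being of virtual contact type (see Remark \ref{singular}). Let $c_0(H)\ge c_u(H)$ be the critical value of the abelian cover. For orientable $M$, the background is as follows.
\begin{enumerate}
\item The levels above $c_0(H)$ are of contact type. If $M$ is not the $2$-torus, those in $(c_u(H),c_0(H)]$ are not \cite[Theorem B.1]{Contreras}.
\item All levels above $c_u(H)$ are of virtual contact type \cite{CFP,PS}.
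\item On the $2$-torus, the level $c_u(H)$ itself can be of contact type \cite{CMP}.
\end{enumerate}
In Section \ref{seccontact} we prove the following.

\begin{ThmA}[Paternain--Sorrentino]
Let $H:T^*M\to\R$ be Tonelli and $\dim M\ge3$. Then $H^{-1}(c_u(H))$ is not of virtual contact type.
\end{ThmA}

The only earlier proof we know is the one in \cite{PS}. It introduces holonomic measures with zero homotopy, characterizes $c$ through them, and computes the mean energy of the minimizing ones. It then takes a weak$^*$ limit of minimizing contractible periodic orbits, in order to see that their energies tend to $c$.

We replace all these steps by one minimization. If $\delta|T-T_0|$ is added to the action $A_c$ of loops with a fixed base point, then the energy of a minimizer is automatically within $\delta$ of $c$. A penalty of this kind is the device behind Ekeland's variational principle \cite{Ekeland}. The idea of testing a contact form on long curves of small mean action comes from \cite{Contreras,PS}, and the extension of the form to nearby levels follows \cite[Lemma 1]{PS}.

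Sections \ref{secbarrier} and \ref{secaubry} are devoted to the second theorem.

\begin{ThmB}[Paternain--Sorrentino]
Let $\Psi$ be a symplectic diffeomorphism of $T^*M$ such that $H$ and $H':=H\circ\Psi$ are both Tonelli, and let $\tPsi$ be any lift of $\Psi$ to $T^*\tM$. Then:
\begin{enumerate}
\item $c_u(H')=c_u(H)$;
\item $h_{\tH'}$ is finite if and only if $h_{\tH}$ is;
\item $\cA_{\tH'}$ is empty if and only if $\cA_{\tH}$ is;
\item $\cA^*_{\tH'}=\tPsi^{-1}(\cA^*_{\tH})$.
\end{enumerate}
\end{ThmB}

In \cite{PS} each item has its own proof. The last one adapts Bernard's barrier in phase space \cite{Bernard}, which is built from orbits with jumps. We observe that the jumps can be forbidden. The transformation law of the barrier is then immediate, and all four items can be read from it.

Our proofs use only the classical calculus of variations, namely Tonelli's theorem and the first variation formula.

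\section{Failure of the virtual contact property}\label{seccontact}

We begin with three standard facts. An \emph{arc} is an orbit segment $\Gamma:[0,T]\to T^*\tM$ of $X$, with $T>0$. Let $E$ be its energy and $\gamma=\pi\circ\Gamma$ its projection to $\tM$, and put $A_k(\Gamma):=A_k(\gamma)$. Legendre duality gives $L+E=L_v\cdot\dot\gamma=\lambda(X)$ along the arc, so
\begin{equation}\label{action}
A_k(\Gamma)=\int_\Gamma\lambda+(k-E)\,T .
\end{equation}

\begin{itemize}
\item[(a)] {\sc Tonelli's theorem} (see \cite{Mat91,CI,Fathi}). Among the curves in $\tM$ with given endpoints and duration, $A_k$ attains its minimum, and each minimizer is the projection of an arc.

\item[(b)] {\sc Compactness.} Given $a,k\in\R$, the arcs with $A_k(\Gamma)\le aT$ have uniformly bounded energy. Indeed, such an arc has $L\le a-k$ at some instant, and $\{L\le a-k\}$ is compact in $TM$. Hence these arcs meet any given fibre within a compact set.

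\item[(c)] {\sc Change of speed} (see \cite{Carneiro,Mane}). Let $\gamma$ be the projection of an arc, and let $\gamma_s(t):=\gamma(Tt/s)$ for $t\in[0,s]$. Then $A_k(\gamma_s)=\frac sT\int_0^T\big(L(\gamma,\frac Ts\dot\gamma)+k\big)\,dt$, whose derivative at $s=T$ is $k-E$.
\end{itemize}

A \emph{chord over} $x\in\tM$ is an arc with both endpoints in $T_x^*\tM$.

\begin{Prop}\label{chords}
For every $\delta>0$ there is a point $x\in\tM$ over which there are chords $\Gamma$ of arbitrarily large duration $T$ with
\[
|E-c|\le\delta\qquad\text{and}\qquad\Big|\int_\Gamma\lambda\,\Big|\le2\delta T .
\]
\end{Prop}

\begin{proof}
By \eqref{crit} with $k=c-\delta/2$, there is a loop $\gamma_0$, based at some $x$ and of some duration $T_0$, with $A_c(\gamma_0)<\delta T_0/2$. Iterating it, we can make $T_0$ as large as we please without changing $x$. On the loops based at $x$, of all durations $T$, consider
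\[
J(\gamma):=A_c(\gamma)+\delta\,|T-T_0| .
\]
Then $\inf J<\delta T_0/2$. Since $A_c\ge0$ on loops, the inequality $J(\gamma)\le\delta T_0/2$ forces
\begin{equation}\label{bounds}
T_0/2\le T\le 3T_0/2\qquad\text{and}\qquad 0\le A_c(\gamma)\le\delta T .
\end{equation}
By (a), $J$ has a minimizing sequence made of projections of chords. By \eqref{bounds} and (b), their durations and initial points converge along a subsequence. The limit is a chord $\Gamma$ over $x$ whose projection $\gamma$ minimizes $J$, and so satisfies \eqref{bounds}.

Now $s\mapsto A_c(\gamma_s)+\delta|s-T_0|$ is minimal at $s=T$. The second term is $\delta$-Lipschitz, so (c) gives $|c-E|\le\delta$. Finally, \eqref{action} and \eqref{bounds} give $|\int_\Gamma\lambda|\le A_c(\Gamma)+\delta T\le2\delta T$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $\Sigma=H^{-1}(c)\subset T^*M$ is a regular level and that $\alpha$ satisfies \eqref{vc}, with $|\alpha(X)|\ge\eps>0$.

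The minimum of $H$ on $T^*_xM$ is $-L(x,0)$, attained at $\sigma(x):=L_v(x,0)$. The largest of these minima, $e$, is a critical value of $H$, and constant loops show that $c\ge e$. Hence $c>e$, and $\Sigma$ meets each fibre in the boundary of a convex body with $\sigma(x)$ in its interior. Radial projection from $\sigma(x)$ in each fibre defines a $C^1$ retraction $r$ of $\{H>e\}$ onto $\Sigma$, which lifts to $T^*\tM$.

The preimage of $\Sigma$ in $T^*\tM$ is an $S^{n-1}$-bundle over $\tM$. As $n\ge3$, it is simply connected, so it is $\tS$. The bounded closed form $\alpha-\lambda|_{\tS}$ is therefore $df$ for some $f:\tS\to\R$. With $g:=f\circ r$ we have
\begin{multline*}
(\lambda+dg)(X)(z)-\alpha(X)(r(z))\\
=\big[\lambda(X)(z)-\lambda(X)(r(z))\big]+df\big[dr(X(z))-X(r(z))\big].
\end{multline*}
Both brackets are lifted from $T^*M$, where they are continuous in $z$ and vanish on the compact set $\Sigma$. Since $df$ is bounded, there is $0<\delta<\min\{\eps/8,\,c-e\}$ such that
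\[
|(\lambda+dg)(X)|\ge\eps/2\qquad\text{on }N:=\{|H-c|\le\delta\}\subset T^*\tM .
\]
Apply Proposition \ref{chords} with this $\delta$. Each of the resulting chords lies in $N$, so $(\lambda+dg)(X)$ has constant sign along it, and
\[
\frac{\eps T}{2}\le\Big|\int_\Gamma(\lambda+dg)\Big|\le\frac{\eps T}{4}+2\max_{N\cap T^*_x\tM}|g| .
\]
The set $N\cap T_x^*\tM$ is compact and independent of the chord, so this fails for large $T$.
\end{proof}

\begin{Rem}\label{singular}
Nothing is lost by considering only regular levels: if $n\ge2$ and $\Sigma=H^{-1}(c)$ is singular, then it is not a $C^1$ hypersurface. Indeed, the critical points of $H$ lie on the graph of $\sigma$, so in this case $c=e=-L(x_0,0)$ for some $x_0$. The fibre over $x_0$ meets $\Sigma$ only at $z_0=\sigma(x_0)$. Since $e+L(x,0)=O(d(x,x_0)^2)$, the fibre over $x$ meets $\Sigma$ within distance $O(d(x,x_0))$ of $z_0$. If $\Sigma$ were a hypersurface, its projection to $M$ would thus be a submersion at $z_0$, with a fibre of dimension $n-1>0$ through $z_0$.
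\end{Rem}

\section{Symplectic invariance of $c_u(H)$ and of the finiteness of the barrier}\label{secbarrier}

In this section we prove the first two items of Theorem B. For $z,w\in T^*\tM$ define
\[
b_k(z,w):=\liminf_{\Gamma(0)\to z,\ \Gamma(T)\to w,\ T\to+\infty}A_k(\Gamma)\ \in[-\infty,+\infty],
\]
where $\Gamma$ ranges over arcs. In other words, $b_k(z,w)$ is the least limit of $A_k(\Gamma_j)$ over sequences of arcs whose durations tend to $+\infty$ and whose endpoints tend to $z$ and $w$. It is $+\infty$ if there is no such sequence. The next proposition and formula \eqref{law} are the counterparts, without jumps, of properties of Bernard's barrier \cite{Bernard}.

\begin{Prop}\label{min}
For all $k\in\R$ and $x,y\in\tM$,
\[
h_k(x,y)=\min\{b_k(z,w):\ z\in T_x^*\tM,\ w\in T_y^*\tM\}.
\]
\end{Prop}

\begin{proof}
Consider arcs whose endpoints tend to $z$ and $w$. Their projections can be completed to curves from $x$ to $y$ by unit speed geodesics whose lengths, and hence actions, tend to zero. So $h_k(x,y)\le b_k(z,w)$.

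Conversely, suppose that $h_k(x,y)<+\infty$. By (a) there are arcs $\Gamma_j$ from $T_x^*\tM$ to $T_y^*\tM$ with $T_j\to+\infty$ and $A_k(\Gamma_j)\to h_k(x,y)$. By (b), their endpoints converge along a subsequence to some $z$ and $w$. Then $b_k(z,w)\le h_k(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem B, items (1) and (2)]
We mark the objects associated with $H'$ by a prime. Since $T^*\tM$ is simply connected, $\tPsi^*\lambda-\lambda=dF$ for some function $F$. The diffeomorphism $\tPsi$ maps the arcs of $H'$ bijectively to those of $H$, preserving duration and energy. By \eqref{action}, it adds $F(\Gamma(T))-F(\Gamma(0))$ to the action. Therefore
\begin{equation}\label{law}
b_k\big(\tPsi(z),\tPsi(w)\big)=b'_k(z,w)+F(w)-F(z).
\end{equation}

If $k<c$, iterating a loop with $A_k<0$ shows that $h_k(x,x)=-\infty$ at its base point. If $k\ge c$, then $h_k(x,y)\ge-A_k(\beta)>-\infty$ for any curve $\beta$ from $y$ to $x$. By Proposition \ref{min}, it follows that $k<c$ exactly when $b_k$ takes the value $-\infty$. This condition is preserved by \eqref{law}, which proves (1).

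If $h_c$ is finite at one pair of points, then it is finite at every pair, as one sees by attaching fixed curves at the two ends. So $h_c$ is finite exactly when $b_c\not\equiv+\infty$. This condition is also preserved by \eqref{law}, which proves (2).
\end{proof}

\section{Symplectic invariance of the Aubry set}\label{secaubry}

It remains to recognize the Aubry set in terms of $b_c$.

\begin{Prop}\label{aubry}
$\cA^*_{\tH}=\{z\in T^*\tM:\ b_c(z,z)=0\}$ and $\pi(\cA^*_{\tH})=\cA_{\tH}$.
\end{Prop}

\begin{proof}[Proof of Theorem B, items (3) and (4)]
By item (1), $H$ and $H'$ have the same critical value $c$. By \eqref{law}, $b_c(\tPsi(z),\tPsi(z))=b'_c(z,z)$. The first equality in Proposition \ref{aubry} now gives (4), and the second then gives (3).
\end{proof}

We deduce the proposition from two lemmas. The first uses Fathi's argument for differentiability along calibrated curves \cite{Fathi}. The second is due to Fathi and Siconolfi \cite{FS}, and we include a direct proof.

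\begin{Lem}\label{calib}
If $z,w\in T_x^*\tM$ and $b_c(z,w)=0$, then $z=w\in\cA^*_{\tH}$.
\end{Lem}

\begin{proof}
Let $u$ be a critical subsolution. The \emph{defect} $A_c(\gamma)-u(\gamma(T))+u(\gamma(0))$ of a curve is non-negative, and additive under concatenation. It tends to zero along a sequence of arcs realizing $b_c(z,w)=0$, hence also on their first and last units of time. Let $\gamma^+,\gamma^-:[0,1]\to\tM$ be the projections of the arc starting at $z$ and of the arc ending at $w$, respectively. Passing to the limit, both have zero defect.

For $y$ near $x$, move the endpoint $x$ of $\gamma^\pm$ to $y$ by adding $\chi^\pm(t)(y-x)$ in a chart, where $\chi^\pm$ is a cut-off function. Call the resulting curves $\gamma_y^\pm$. By \eqref{dom},
\[
u(\gamma^+(1))-A_c(\gamma^+_y)\ \le\ u(y)\ \le\ u(\gamma^-(0))+A_c(\gamma^-_y),
\]
with equalities at $y=x$. By the first variation formula, the two outer functions of $y$ have differentials $z$ and $w$ at $x$. Hence $z=w$, and $u$ is differentiable at $x$ with this differential. This holds for every critical subsolution, and at least one exists, as we see next.
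\end{proof}

Let $\Phi(x,y)$ be \emph{Ma\~n\'e's potential}, the infimum of $A_c$ over all curves from $x$ to $y$. By \eqref{crit}, it is finite and $\Phi(x,x)=0$. Concatenation of curves shows that $\Phi(x,\cdot)$ and $-\Phi(\cdot,x)$ satisfy \eqref{dom}. In particular critical subsolutions exist, and so $\pi$ is injective on $\cA^*_{\tH}$.

\begin{Lem}\label{proj}
$\pi(\cA^*_{\tH})\subset\cA_{\tH}$.
\end{Lem}

\begin{proof}
If $x\in\pi(\cA^*_{\tH})$, then $\Phi(x,\cdot)$ and $-\Phi(\cdot,x)$ have the same value and differential at $x$, so $\Phi(x,y)+\Phi(y,x)=o(d(x,y))$. Take $y_j\to x$ with $d_j:=d(x,y_j)>0$. There are loops $\gamma_j$ based at $x$ and passing through $y_j$ with $A_c(\gamma_j)=o(d_j)$. Let $T_j$ be their durations.

By superlinearity, $L+c\ge|v|-B$ for some $B>0$, so $2d_j\le A_c(\gamma_j)+BT_j$. Thus $T_j\ge d_j/B$ for large $j$, and $A_c(\gamma_j)/T_j\to0$. Given $R>0$, run $\lceil R/T_j\rceil$ times around $\gamma_j$. The resulting loop has duration at least $R$ and action at most $(1+R/T_j)A_c(\gamma_j)$, which tends to zero as $j\to\infty$. Hence $h_c(x,x)=0$.
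\end{proof}

\begin{proof}[Proof of Proposition \ref{aubry}]
Let $Z:=\{z:\ b_c(z,z)=0\}$. By Lemma \ref{calib}, $Z\subset\cA^*_{\tH}$. If $x\in\cA_{\tH}$, Proposition \ref{min} provides $z,w\in T^*_x\tM$ with $b_c(z,w)=0$, and $z=w$ by Lemma \ref{calib}. Together with Lemma \ref{proj}, this gives
\[
\cA_{\tH}\subset\pi(Z)\subset\pi(\cA^*_{\tH})\subset\cA_{\tH}.
\]
So these three sets coincide. As $\pi$ is injective on $\cA^*_{\tH}$, we conclude that $Z=\cA^*_{\tH}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bernard} P. Bernard, \emph{Symplectic aspects of Mather theory}, Duke Math. J. \textbf{136} (2007), 401--420. arXiv:math/0506012.

\bibitem{CFP} K. Cieliebak, U. Frauenfelder and G. P. Paternain, \emph{Symplectic topology of Ma\~n\'e's critical values}, Geom. Topol. \textbf{14} (2010), 1765--1870.

\bibitem{Contreras} G. Contreras, \emph{The Palais--Smale condition on contact type energy levels for convex Lagrangian systems}, Calc. Var. Partial Differential Equations \textbf{27} (2006), 321--395.

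\bibitem{CI} G. Contreras and R. Iturriaga, \emph{Global minimizers of autonomous Lagrangians}, 22nd Col\'oquio Brasileiro de Matem\'atica, IMPA, Rio de Janeiro, 1999.

\bibitem{CMP} G. Contreras, L. Macarini and G. P. Paternain, \emph{Periodic orbits for exact magnetic flows on surfaces}, Int. Math. Res. Not. (2004), no. 8, 361--387.

\bibitem{Carneiro} M. J. Dias Carneiro, \emph{On minimizing measures of the action of autonomous Lagrangians}, Nonlinearity \textbf{8} (1995), 1077--1085.

\bibitem{Ekeland} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{Fathi} A. Fathi, \emph{Weak KAM theorem in Lagrangian dynamics}, lecture notes, preliminary version 10, 2008.

\bibitem{FM} A. Fathi and E. Maderna, \emph{Weak KAM theorem on non compact manifolds}, NoDEA Nonlinear Differential Equations Appl. \textbf{14} (2007), 1--27. arXiv:1502.06247.

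\bibitem{FS} A. Fathi and A. Siconolfi, \emph{Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation}, Invent. Math. \textbf{155} (2004), 363--388.

\bibitem{Mane} R. Ma\~n\'e, \emph{Lagrangian flows: the dynamics of globally minimizing orbits}, Bol. Soc. Brasil. Mat. \textbf{28} (1997), 141--153.

\bibitem{Mat91} J. N. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. \textbf{207} (1991), 169--207.

\bibitem{Mat93} J. N. Mather, \emph{Variational construction of connecting orbits}, Ann. Inst. Fourier \textbf{43} (1993), 1349--1386.

\bibitem{PS} G. P. Paternain and A. Sorrentino, \emph{Symplectic and contact properties of the Ma\~n\'e critical value of the universal cover}, NoDEA Nonlinear Differential Equations Appl. \textbf{21} (2014), 679--708. arXiv:1309.1001.

\end{thebibliography}

\end{document}
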